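\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{example}{\sc Example}[section]
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Heat kernel and form-bounded vector fields]{Heat kernel of Kolmogorov operator with form-bounded vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the divergence-form parabolic equation in $\R^d$ with a measurable uniformly elliptic matrix and a form-bounded vector field, to which any divergence-free field in $\BMO^{-1}$ may be added. Nothing is assumed about the divergence of the form-bounded part, so the usual Gaussian bounds are in general false. We prove two-sided Gaussian bounds relative to the invariant density, and the parabolic Harnack inequality, whenever the form-bound is less than $\delta_d$, where $\delta_3=36$ and $\delta_d=4(\frac{d-2}{d-3})^2$ for $d\ge4$. In every dimension both estimates fail at $\delta_d$. The main step is to show that the invariant density is a Muckenhoupt weight in whose $L^2$ space the operator satisfies the sector condition.
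\end{abstract}

\maketitle

\section{Introduction}

The theorems of E.\,De Giorgi \cite{DG}, J.\,Nash \cite{N}, J.\,Moser \cite{M1} and D.\,G.\,Aronson \cite{A} give H\"older continuity of solutions, the Harnack inequality and two-sided Gaussian heat kernel bounds for $A=-\nabla\cdot a\cdot\nabla$ on $\R^d$, $d\ge3$, when the measurable matrix $a$ satisfies
\begin{equation}
\tag{$H_{\sigma,\xi}$}
a=a^\top,\qquad \sigma I\le a\le \xi I,\qquad 0<\sigma\le\xi<\infty .
\end{equation}
In this paper we find what becomes of these results for the equation
\begin{equation}\label{eq}
(\partial_t+\Lambda)u=0,\qquad \Lambda=-\nabla\cdot a\cdot\nabla+(b+q)\cdot\nabla .
\end{equation}
Here $q=\dv Q$ for a skew-symmetric matrix $Q\in\BMO$, and $b$ is form-bounded.

\begin{definition}
A vector field $b$ with $|b|\in L^2_\loc$ belongs to $\mathbf F_\delta(A)$, $\delta>0$, if for some $c_\delta\ge0$
\begin{equation}\label{fb}
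\int b\cdot a^{-1}\cdot b\;\varphi^2\,dx\le\delta\int\nabla \varphi\cdot a\cdot\nabla \varphi\,dx+c_\delta\int \varphi^2\,dx,\qquad \varphi\in W^{1,2}.
\end{equation}
\end{definition}

By a theorem of V.\,G.\,Maz'ya and I.\,E.\,Verbitsky \cite{MV}, the sums $b+q$, with $\delta$ arbitrary, are exactly the drifts for which $\Lambda$ is bounded from $W^{1,2}$ to $W^{-1,2}$.

\medskip

\textbf{1.~}D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov \cite{KiS1} proved two-sided Gaussian bounds and the Harnack inequality when $q=0$ and $b$ has a small Nash norm. Such fields are form-bounded (see Section \ref{comments}). However, no theorem on Gaussian bounds can cover the model form-bounded field
\begin{equation}\label{hardy}
b(x)=c|x|^{-2}x\in\mathbf F_\delta(-\Delta),\qquad \delta=\frac{4c^2}{(d-2)^2},
\end{equation}
since its heat kernel behaves like $|y|^{-c}$ as $y\to0$. Accordingly, the known Gaussian bounds for form-bounded $b$ require conditions on $\dv b$ \cite{LZ,KiS3,KiS4}. The case $b=0$ is treated in \cite{O,SSSZ,QX}. Two-sided bounds with a singular weight are known for fields of special structure, such as \eqref{hardy}, see \cite{MNS}, or gradient fields to which the symmetric theory \cite{G,SC} applies. As far as we know, no two-sided bound of any kind was available for a general $b\in\mathbf F_\delta(A)$, however small $\delta$ is.

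A second problem is the admissible size of $\delta$. The $L^p$ theory of $\Lambda$ \cite{KS,KiS2} requires $\delta<4$. So does the construction of a Feller semigroup for the drifts $b+q$ in \cite{KiV}. The value $\delta=4$ is reached in an Orlicz space in \cite{Ki}. On the other hand, the diffusion corresponding to \eqref{hardy} is absorbed at the origin only when $c\ge d$, that is, when $\delta\ge4(\frac d{d-2})^2$. In dimension three this leaves the interval $4<\delta<36$ undecided.

\medskip

\textbf{2.~}We solve both problems. Put
\begin{equation}\label{dd}
\delta_d:=4\min\Bigl\{\frac d{d-2},\frac{d-2}{d-3}\Bigr\}^2
=\begin{cases}36,& d=3,\\[1mm] 4\bigl(\frac{d-2}{d-3}\bigr)^2,& d\ge4.\end{cases}
\end{equation}
Let $\delta<\delta_d$, and let $m$ be a positive solution of $\Lambda^*m=0$. We prove that $m$ is a Muckenhoupt weight, that \eqref{eq} satisfies the Harnack inequality, and that
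$$
\frac{C^{-1}\,m(y)}{m(B(x,\sqrt t))}\,e^{-C\frac{|x-y|^2}{t}}\le e^{-t\Lambda}(x,y)\le\frac{C\,m(y)}{m(B(x,\sqrt t))}\,e^{-\frac{|x-y|^2}{Ct}},\qquad c_\delta t\le1 .
$$
The constant depends only on $d,\sigma,\xi,\delta$ and $\|Q\|_{\BMO}$. Thus the whole deviation of the heat kernel from a Gaussian is carried by one function of the variable $y$. These estimates are first obtained for smooth coefficients (Theorems \ref{thm_sector} and \ref{thm_apr}) and then for measurable ones (Theorem \ref{thm_apost}).

The number $\delta_d$ is optimal, and it is not attained (Theorem \ref{thm_sharp}). For $d\ge5$ it is smaller than the value suggested by \eqref{hardy}. The extremal field attracts the diffusion to a line and then drives it along that line.

\medskip

\textbf{3.~}The proof rests on the identity
\begin{equation}\label{ground}
m\Lambda=-\nabla\cdot ma\cdot\nabla+F\cdot\nabla,\qquad F:=a\cdot\nabla m+m(b+q),\qquad \dv F=0 .
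\end{equation}
This way of rewriting an operator is classical, see e.g.\,\cite{AL}. For non-divergence operators, Gaussian bounds relative to an adjoint solution are due to L.\,Escauriaza \cite{E}. It is also known that Moser's method extends to non-symmetric forms whose skew part is suitably dominated by the symmetric part \cite{LS}.

The difficulty is to prove such a domination for $F$. Even when $q=0$, form-boundedness controls $|F|^2m^{s-2}$ only for $s<2/\sqrt\delta$. For $\delta\geq 4$ this does not reach the natural value $s=1$, and for $\delta$ close to $\delta_d$ we have no bound on $F$ even in $L^1_{\loc}$. We show that the flux of $F$ is nevertheless under control on most spheres. The gain of one dimension on spheres is a known device, see \cite{BS,AD}. Here we apply it at all locations and all scales at once, and join the scales using $\dv F=0$. This bounds the form of $F\cdot\nabla$ on Lipschitz functions. Lipschitz truncation \cite{AF} then gives the sector condition in $L^2(m\,dx)$. After that we follow J.\,Moser \cite{M2} and E.\,B.\,Davies \cite{Da}.

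\tableofcontents

\section{Preliminaries}

\textbf{1.~}All functions are real-valued. We write $\langle f\rangle=\int_{\R^d}f\,dx$ and $\langle f,g\rangle=\langle f\cdot g\rangle$. The mean value of $f$ over a ball $B$ is $(f)_B$, and $\lambda B$ is the concentric dilate of $B$. Put $B_r=B(0,r)$. For a weight $m$ let
$$
m(B)=\langle m\one_B\rangle,\qquad \langle f,g\rangle_m=\langle mf,g\rangle,\qquad \|f\|_{2,m}=\langle f,f\rangle_m^{1/2}.
$$
$C_b^\infty$ consists of the functions that are bounded together with all their derivatives. $M$ is the uncentered Hardy--Littlewood maximal operator.

\medskip

\textbf{2.~}For a skew-symmetric $Q$ put $q_i=(\dv Q)_i=\sum_j\partial_jQ_{ij}$. Then $\dv q=0$ and $q\cdot\nabla=-\nabla\cdot Q\cdot\nabla$, and a constant matrix can be subtracted from $Q$ without changing $q$. By \cite{CLMS},
\begin{equation}\label{clms}
|\langle q\cdot\nabla u,v\rangle|=|\langle Q\nabla u,\nabla v\rangle|\le C_d\|Q\|_{\BMO}\|\nabla u\|_2\|\nabla v\|_2
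\end{equation}
for Lipschitz $u,v$ with compact support.

\medskip

\textbf{3.~}Let $B$ be a ball of radius $r$. Assume that $(m)_{B'}(m^{-1})_{B'}\le K$ for all balls $B'$ of radius at most $N_dr$, where $N_d$ is large. Then the restriction of $m$ to a cube containing $2B$ extends by reflection to an $A_2$ weight on $\R^d$. So by \cite{Mu,FKS} there are $C$ and $\kappa>1$, depending on $d$ and $K$, such that $m(2B)\le Cm(B)$ and
\begin{gather}
\|\one_BM(\one_Bg)\|_{2,m}\le C\|\one_Bg\|_{2,m},\label{max}\\
\inf_{c\in\R}\|\one_B(g-c)\|_{2,m}\le Cr\|\one_B\nabla g\|_{2,m},\label{poinc}\\
\Bigl(\frac{\langle m|g|^{2\kappa}\rangle}{m(B)}\Bigr)^{1/\kappa}\le Cr^2\,\frac{\|\nabla g\|^2_{2,m}}{m(B)}\qquad\text{if }g=0\text{ outside }B.\label{sob}
\end{gather}

\textbf{4.~}We use the following lemma of \cite{BG} in the form given in \cite[Lemma 3]{M2}.

\begin{lemma}\label{lem_BG}
Let $U_\rho$, $0\le\rho\le1$, be an increasing family of sets, $\nu$ a measure with $\nu(U_1)\le K$, and $w$ a bounded positive function on $U_1$. Assume that
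$$
\sup_{U_{\rho'}}w^p\le \frac K{(\rho-\rho')^N}\int_{U_\rho}w^p\,d\nu,\qquad \nu\bigl(U_1\cap\{\log w>\lambda\}\bigr)\le\frac K\lambda
$$
for all $0\le\rho'<\rho\le1$, $0<p\le1$ and $\lambda>0$. Then $\sup_{U_0}w\le C(K,N)$.
\end{lemma}

\textbf{5.~}The next lemma turns a sector condition into an estimate of the terms produced by cutoff functions. Related consequences of the sector condition can be found in \cite{FZ}.

\begin{lemma}\label{lem_cut}
Let $F$ be a smooth divergence-free field, $m$ a smooth positive weight, and $\|u\|_*^2=\|\nabla u\|^2_{2,m}+c\|u\|^2_{2,m}$ with $c\ge0$. Assume that
$|\langle F\cdot\nabla u,v\rangle|\le K\|u\|_*\|v\|_*$
for all Lipschitz $u,v$ with compact support. If $\eta\ge0$ and $g$ are locally Lipschitz and one of them has compact support, then
\begin{equation}\label{cut}
|\langle F\cdot\nabla\eta,\eta g^2\rangle|\le\varepsilon\|\eta g\|_*^2+K^2\varepsilon^{-1}\|g\nabla\eta\|_{2,m}^2,\qquad\varepsilon>0 .
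\end{equation}
\end{lemma}

\begin{proof}
For $\lambda>0$ the functions $u=\eta g\sin(\lambda\log\eta)$ and $v=\eta g\cos(\lambda\log\eta)$ are Lipschitz, and
$$
v\nabla u-u\nabla v=\lambda\eta g^2\nabla\eta,\qquad \|u\|_*^2+\|v\|_*^2=\|\eta g\|_*^2+\lambda^2\|g\nabla\eta\|^2_{2,m}.
$$
Since $\dv F=0$, we have $\langle F,v\nabla u-u\nabla v\rangle=2\langle F\cdot\nabla u,v\rangle$. The modulus of this is at most $K(\|u\|_*^2+\|v\|_*^2)$. Take $\lambda=K/\varepsilon$.
\end{proof}

\section{Main results}

\textbf{1.~}We begin with \textit{a priori} estimates, that is, with $a,Q,b\in C_b^\infty$. In this case the equation $\Lambda^*m=0$ has a positive solution on $\R^d$. To obtain one, solve the Dirichlet problem in $B_R$ with boundary value $1$, normalize at the origin and let $R\to\infty$. We fix any positive solution $m$, define $F$ by \eqref{ground}, and put
$$
\hat\Lambda:=m^{-1}\Lambda^*m,\qquad \|u\|_*^2:=\|\nabla u\|_{2,m}^2+c_\delta\|u\|_{2,m}^2,\qquad p_\delta:=\frac{2d}{(d-2)\sqrt\delta}.
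$$
The operator $m\hat\Lambda$ is given by \eqref{ground} with $-F$ in place of $F$. Note that $p_\delta>1$ if $\delta<\delta_d$.

\begin{definition}
A constant is \textit{generic} if it is determined by $d$, $\sigma$, $\xi$, $\delta$ and an upper bound on $\|Q\|_\BMO$. The letters $C$ and $c$ denote positive generic constants, and a subscript shows any further dependence. A ball of radius $r$ is \textit{small} if $c_\delta r^2\le1$. In particular, all balls are small when $c_\delta=0$.
\end{definition}

\begin{theorem}\label{thm_sector}
Let $a,Q,b\in C_b^\infty$, $a\in(H_{\sigma,\xi})$, and $b\in\mathbf F_\delta(A)$ with $\delta<\delta_d$.

{\rm(\textit{i})} For every $1\le p<p_\delta$ and every small ball $B$,
\begin{equation}\label{A2}
(m^p)_B\,(m^{-p})_B\le C_p .
\end{equation}

{\rm(\textit{ii})} For all Lipschitz $u,v$ with compact support,
\begin{equation}\label{sector}
|\langle F\cdot\nabla u,v\rangle|\le C\|u\|_*\|v\|_* .
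\end{equation}
\end{theorem}

\begin{theorem}\label{thm_apr}
Under the assumptions of Theorem \ref{thm_sector} the following is true.

{\rm(\textit{i})} Let $B$ be a small ball of radius $r$, and let $u$ solve $(\partial_t+\Lambda)u=0$ or $(\partial_t+\hat\Lambda)u=0$ in $]\tau-4r^2,\tau]\times2B$. If $u\ge0$, then
\begin{equation}\label{PHI}
\sup_{[\tau-3r^2,\tau-2r^2]\times B}u\le C\inf_{[\tau-r^2,\tau]\times B}u .
\end{equation}
Consequently, for a generic $\beta>0$, every bounded solution satisfies
\begin{equation}\label{holder}
|u(t,x)-u(t',x')|\le C\Bigl(\frac{|t-t'|^{1/2}+|x-x'|}{r}\Bigr)^\beta\sup|u|\quad\text{ in }[\tau-r^2,\tau]\times B .
\end{equation}

{\rm(\textit{ii})} For all $x,y\in\R^d$ and all $t>0$ with $c_\delta t\le1$,
\begin{equation}\label{HK}
\frac{C^{-1}\,m(y)}{m(B(x,\sqrt t))}\,e^{-C\frac{|x-y|^2}{t}}\le e^{-t\Lambda}(x,y)\le\frac{C\,m(y)}{m(B(x,\sqrt t))}\,e^{-\frac{|x-y|^2}{Ct}}.
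\end{equation}

{\rm(\textit{iii})} The upper bound in \eqref{HK} also holds for $t|\partial_te^{-t\Lambda}(x,y)|$.
\end{theorem}

\textbf{2.~}Now let $a\in(H_{\sigma,\xi})$ be measurable, $Q\in\BMO$ and $b\in\mathbf F_\delta(A)$. A \textit{regular approximation} is a sequence $(a_n,Q_n,b_n)\in C_b^\infty$ that converges to $(a,Q,b)$ in $L^2_\loc$ and has the following properties: $a_n\in(H_{\sigma,\xi})$, the $Q_n$ are skew-symmetric and bounded in $\BMO$, and $(a_n,b_n)$ satisfy \eqref{fb} with the same $\delta$ and $c_\delta$. We denote the corresponding operators by $\Lambda_n$. A \textit{weak solution} of $(\lambda+\Lambda)u=f$ is a function $u\in W^{1,2}_\loc$ such that
$$
\lambda\langle u,\varphi\rangle+\langle(a+Q)\nabla u,\nabla\varphi\rangle+\langle b\cdot\nabla u,\varphi\rangle=\langle f,\varphi\rangle,\qquad\varphi\in C_c^\infty .
$$

\begin{theorem}\label{thm_apost}
Let $\delta<\delta_d$. Regular approximations exist. Each of them has a subsequence along which, for every $f\in L^\infty$, the functions $e^{-t\Lambda_n}f$ converge locally uniformly on $]0,\infty[\times\R^d$. The limit $e^{-t\Lambda}f$ has the following properties.

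{\rm(\textit{i})} $e^{-t\Lambda}$ is a Feller semigroup and $e^{-t\Lambda}1=1$. For $f\in C_c^\infty$ and $\lambda>0$ the function $\int_0^\infty e^{-\lambda t}e^{-t\Lambda}f\,dt$ is a bounded weak solution of $(\lambda+\Lambda)u=f$.

{\rm(\textit{ii})} The semigroup has an invariant measure $m\,dx$, where $m$ satisfies \eqref{A2} and $\log m\in W^{1,2}_\loc$. It has a heat kernel that satisfies \eqref{HK}, and $e^{-t\Lambda}(x,y)/m(y)$ is locally H\"older continuous in $(t,x,y)$.

{\rm(\textit{iii})} For $f\in L^\infty$ the function $u=e^{-t\Lambda}f$ satisfies \eqref{holder}. If $f\ge0$, it satisfies \eqref{PHI}.

{\rm(\textit{iv})} If $\frac{2}{2-\frac{d-2}{d}\sqrt\delta}<r<\infty$ and $c_\delta t\le1$, then $|e^{-t\Lambda}f|^r\le C_re^{Ct\Delta}|f|^r$. Hence
$$
\|e^{-t\Lambda}\|_{r\to r_1}\le C_r\,t^{-\frac d2(\frac1r-\frac1{r_1})},\qquad r\le r_1\le\infty .
$$

{\rm(\textit{v})} If $\delta<4$, the whole sequence converges, and the limit does not depend on the regular approximation.
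\end{theorem}

The interval of $r$ in (\textit{iv}) is the maximal interval of quasi bounded solvability that was found for $\delta<4$ and $q=0$ in \cite{KiS2}; see also \cite[Theorem 9.1]{KiS1}.

\begin{example}
(1) Any field with $|b(x)|\le c_0|x|^{-1}$ is admissible for $a=I$ if $c_0<3$ when $d=3$, or $c_0<\frac{(d-2)^2}{d-3}$ when $d\ge4$. The direction of $b$ may vary in an arbitrary measurable way.

(2) The drift of a system of $N$ particles in $\R^n$, $n\ge3$,
$$
b^i(x)=\frac{\sqrt\varkappa}{N}\,\frac{n-2}2\sum_{j\ne i}e_{ij}(x)\frac{x^i-x^j}{|x^i-x^j|^2},\qquad |e_{ij}|\le1,
$$
belongs to $\mathbf F_\delta(-\Delta)$ in $\R^{nN}$ with $\delta=(\frac{N-1}N)^2\varkappa$, see \cite{KiV}. So \eqref{HK} holds for this system whenever $\delta<\delta_{nN}$, for all measurable $e_{ij}$ and in the presence of any incompressible flow in $\BMO^{-1}$.
\end{example}

\textbf{3.~}The restriction on $\delta$ cannot be relaxed.

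\begin{theorem}\label{thm_sharp}
Let $d\ge3$, $a=I$, $Q=0$. There are fields $b_n\in C_b^\infty$ that satisfy \eqref{fb} with $\delta=\delta_d$ and $c_\delta=0$, and for which:

{\rm(\textit{i})} the best constant in \eqref{PHI}, with $B=B_1$, tends to infinity;

{\rm(\textit{ii})} the bounds \eqref{HK}, $0<t\le1$, do not hold with a constant independent of $n$, whatever weights $m=m_n$ are used.
\end{theorem}

\section{Invariant density}\label{sect_m}

In Sections \ref{sect_m}--\ref{sect_apr} the assumptions of Theorem \ref{thm_sector} are in force. The change of variables $x\mapsto x_0+rx$ replaces $c_\delta$ by $r^2c_\delta$ and preserves generic constants. Smallness of a ball is used only in the form $c_\delta r^2\le{\rm const}$. So the estimates below also hold for fixed dilates of small balls, and we use this without comment.

Put
$$
f:=\log m,\qquad h:=|\nabla f|+|b|,\qquad J:=(a-Q)\nabla m+mb .
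$$
Then
\begin{equation}\label{J}
F=J+\dv(mQ),\qquad\dv J=0,\qquad |J|\le C(1+|Q|)\,mh .
\end{equation}
Subtracting a constant matrix from $Q$ changes $J$, but it preserves $F$ and \eqref{J}. By the classical Harnack inequality and Schauder estimates, $\nabla f\in C_b^\infty$. We use this fact only qualitatively.

\begin{lemma}\label{lem_cacc}
For every small ball $B$ of radius $r$,
\begin{equation}\label{log}
r^2(h^2)_B\le C .
\end{equation}
If $0<|s|<2/\sqrt\delta$ and $s\ne1$, then for every Lipschitz $\eta\ge0$ with compact support,
\begin{equation}\label{cacc}
\|\nabla(\eta m^{s/2})\|_2^2+\|h\eta m^{s/2}\|_2^2\le C_s\bigl\langle(|\nabla\eta|^2+c_\delta\eta^2)m^s\bigr\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Assume that $(Q)_B=0$, and take $\one_B\le\eta\le\one_{2B}$ with $|\nabla\eta|\le1/r$. The identity $\langle J,\nabla(\eta^2/m)\rangle=0$ reads
$$
\langle\eta^2a\nabla f,\nabla f\rangle=-\langle\eta^2b,\nabla f\rangle+2\langle(a-Q)\nabla f+b,\eta\nabla\eta\rangle .
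$$
Hence $\|\eta\nabla f\|_2^2\le C\|\eta b\|_2^2+C\|(1+|Q|)\nabla\eta\|_2^2$. Both terms are at most $Cr^{d-2}$, by \eqref{fb} and the John--Nirenberg inequality. This proves \eqref{log}.

For \eqref{cacc} put $g=m^{s/2}$ and $w=\eta g$. Then
$$
w\nabla f=\tfrac2s(\nabla w-g\nabla\eta),\qquad m\nabla(\eta^2m^{s-1})=\tfrac2s\,w\bigl((s-1)\nabla w+g\nabla\eta\bigr).
$$
Since $\langle F,\nabla(\eta^2m^{s-1})\rangle=0$ and $\langle q,w\nabla w\rangle=0$, we obtain
$$
\bigl\langle\tfrac2sa(\nabla w-g\nabla\eta)+wb,\;(s-1)\nabla w+g\nabla\eta\bigr\rangle+\langle q\cdot\nabla\eta,\eta g^2\rangle=0 .
$$
Let $X^2=\langle a\nabla w,\nabla w\rangle$, $Y^2=\langle b\cdot a^{-1}\cdot b,w^2\rangle$ and $Z=\|g\nabla\eta\|_2$. We divide the last identity by $s-1$. The term with $q$ is estimated by \eqref{clms} and Lemma \ref{lem_cut} with the weight $1$. This gives, for every $\varepsilon\in]0,1[$,
$$
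\frac2{|s|}X^2\le XY+C_s(X+Y)Z+\varepsilon X^2+C_s\varepsilon^{-1}Z^2 .
$$
By \eqref{fb}, $Y\le\sqrt\delta X+\sqrt{c_\delta}\|w\|_2$. Since $\sqrt\delta<2/|s|$, it follows that $X^2+Y^2\le C_s(Z^2+c_\delta\|w\|_2^2)$. The formula for $w\nabla f$ now yields \eqref{cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sector}{\rm(\textit{i})}]
Let $B$ be a small ball. Multiplying $m$ by a constant, we may assume that $(f)_{2B}=0$. By \eqref{log} and the Poincar\'e inequality, the mean oscillation of $f$ on small balls is bounded. So, by the John--Nirenberg inequality, $(e^{s_0|f|})_{2B}\le C$ for a generic $s_0>0$.

Put $\chi=\frac d{d-2}$. By \eqref{cacc} and the Sobolev inequality,
$$
(m^{s\chi})_{\lambda'B}\le C_{s,\lambda,\lambda'}\,(m^s)_{\lambda B}^\chi,\qquad 1\le\lambda'<\lambda\le2 ,
$$
for the values of $s$ allowed in Lemma \ref{lem_cacc}. Let $1\le p<p_\delta=2\chi/\sqrt\delta$. Increasing $p$ slightly if necessary, we may assume that $p\chi^{-j}\ne1$ for all $j\ge1$. Apply the last inequality with $s=\pm p\chi^{-j}$, $j=1,\dots,n$, where $p\chi^{-n}\le s_0$. This gives $(m^{\pm p})_B\le C_p$.
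\end{proof}

In particular, \eqref{max}--\eqref{sob} and the doubling property hold on small balls. Also, for every small ball $B$ and $1\le p<p_\delta$,
\begin{equation}\label{RH}
(m^p)_B^{1/p}\le C_p(m)_B .
\end{equation}
Applying the doubling property along a chain of balls, we get
\begin{equation}\label{vol}
m(B(y,r))\le e^{C(1+|x-y|/r)}\,m(B(x,r)),\qquad c_\delta r^2\le1 .
\end{equation}

\section{Proof of Theorem \ref{thm_sector}(\textit{ii})}\label{sect_sector}

Write $\mathcal B(u,v):=\langle F\cdot\nabla u,v\rangle$. If $u,v$ are Lipschitz and one of them has compact support, then $\mathcal B(u,v)=-\mathcal B(v,u)$.

We fix generic exponents $p$, $s$, $\theta$ such that
$$
1<p<p_\delta,\qquad \frac{d-3}{d-2}<s<\min\Bigl\{1,\frac2{\sqrt\delta}\Bigr\},\qquad 0<\theta<\min\Bigl\{\frac12,1-\frac1p\Bigr\},
$$
and
\begin{equation}\label{gamma}
\gamma:=\frac2s-1+2\theta<\frac{d-1}{d-3}\qquad(\text{no condition if }d=3).
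\end{equation}
The choice of $p$ and $s$ is possible precisely because $\delta<\delta_d$. The lower bound on $s$ means that $\frac2s-1<\frac{d-1}{d-3}$, so \eqref{gamma} holds for small $\theta$.

\subsection{Cutoff functions with small flux}

\begin{lemma}\label{lem_good}
Let $c_\delta\le1$ and $(Q)_{B_1}=0$. Let $B=B(z,r)$, where $|z|\le5$ and $r=2^{-k}$, $k\ge0$. There is a Lipschitz function $\phi$ such that $\one_B\le\phi\le\one_{2B}$, $|\nabla\phi|\le2/r$, and
$$
r^2\langle|J|\,|\nabla\phi|\rangle\le C(1+k)\,\pi_B^{\theta}\,m(B),\qquad \pi_B:=r^2(h^2)_{2B}.
$$
\end{lemma}

\begin{proof}
By \eqref{gamma} there is a finite $\nu>2\gamma$, $\nu\geq 2$, such that $W^{1,2}\subset L^\nu$ on the $(d-1)$-dimensional sphere. Define $P$ by $\frac1P=\frac12-\frac\gamma\nu$. By the John--Nirenberg inequality, $((1+|Q|)^P)_{2B}\le C(1+k)^P$.

Rescale so that $B=B_1$, normalize $m(B)=1$, and put $g=m^{s/2}$. By \eqref{cacc}, the doubling property and $s<1$,
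$$
\int_{B_2}\bigl(|\nabla g|^2+g^2+h^2g^2\bigr)\le C,\qquad\int_{B_2}h^2\le C\pi_B,\qquad\int_{B_2}(1+|Q|)^P\le C(1+k)^P .
$$
By Chebyshev's inequality there is a set $E\subset[1,2]$ with $|E|\ge\frac12$ such that, for $\rho\in E$, the same three bounds hold on the sphere $S=\partial B_\rho$, with a larger $C$. On such a sphere $\|g\|_{L^\nu(S)}\le C$. Since
$$
mh=h^{2\theta}(hg)^{1-2\theta}g^\gamma,
$$
H\"older's inequality and \eqref{J} give
$$
\int_S|J|\le C\,\bigl\|1+|Q|\bigr\|_{L^P(S)}\|h\|_{L^2(S)}^{2\theta}\|hg\|^{1-2\theta}_{L^2(S)}\|g\|_{L^\nu(S)}^\gamma\le C(1+k)\pi_B^\theta .
$$
Take $\phi(x)=|E|^{-1}\,\bigl|\{\rho\in E:\rho>|x|\}\bigr|$. Then $|\nabla\phi|=|E|^{-1}\one_E(|x|)$ a.e., and it remains to integrate over $\rho\in E$.
\end{proof}

\subsection{The estimate on Lipschitz functions}

\begin{lemma}\label{lem_lip}
Let $O$ be an open subset of a small ball. If $u,v$ are Lipschitz and $v=0$ outside $O$, then
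\begin{equation}\label{lip}
|\mathcal B(u,v)|\le C\,m(O)\,\|\nabla u\|_\infty\|\nabla v\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $|\nabla u|,|\nabla v|\le1$.

\smallskip

\textit{Step 1.} First let $O$ be a small ball. After rescaling, $O=B_1$ and $c_\delta\le1$. We also arrange that $m(B_1)=1$ and $(Q)_{B_1}=0$. By \eqref{J},
$$
\mathcal B(u,v)=\langle mQ\nabla u,\nabla v\rangle+I,\qquad I:=\langle J\cdot\nabla u,v\rangle .
$$
The first term is bounded by $C$, by \eqref{RH} and the John--Nirenberg inequality. We have to show that $|I|\le C$.

For $k\ge0$ put $r_k=2^{-k}$ and $Z_k=d^{-1}r_k\mathbb Z^d$. The balls $B(z,r_k)$, $z\in Z_k$, cover $\R^d$, and their doubles have bounded overlap. For $|z|\le5$ let $\phi_{k,z}$ be the function given by Lemma \ref{lem_good} for $B(z,r_k)$. For the other $z$ take any Lipschitz function with the first two properties in that lemma. Define
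$$
\chi_{k,z}=\frac{\phi_{k,z}}{\sum_{z'\in Z_k}\phi_{k,z'}},\qquad G_k=\sum_{z\in Z_k}|\nabla\phi_{k,z}|,\qquad u_k=\sum_{z\in Z_k}u(z)\chi_{k,z},
$$
and define $v_k$ in the same way as $u_k$. We have $\sum_z\chi_{k,z}=1$ and $\sum_z|\nabla\chi_{k,z}|\le2G_k$, and $\nabla u_k(x)=\sum_z(u(z)-u(x))\nabla\chi_{k,z}(x)$. Therefore
\begin{equation}\label{uk}
|u_k-u|\le2r_k,\qquad|\nabla u_k|\le4r_kG_k\le C,
\end{equation}
and the same holds for $v_k$. Moreover, $v_k=0$ outside $B_3$.

Put $I_k=\langle J\cdot\nabla u_k,v_k\rangle$. By \eqref{uk}, $v_k\to v$ uniformly and $\nabla u_k\to\nabla u$ weakly$^*$ in $L^\infty$. Since $J$ is smooth, $I_k\to I$. Since $\dv J=0$,
$$
I_{k+1}-I_k=\langle J\cdot\nabla u_k,v_{k+1}-v_k\rangle-\langle J\cdot\nabla v_{k+1},u_{k+1}-u_k\rangle .
$$
In both terms the derivative falls on a single approximation, and the other factor is $O(r_k)$. Using \eqref{uk}, and $|v_0|\le1$ for the term $I_0$, we obtain
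$$
|I|\le C\sum_{k\ge0}r_k^2\int_{B_3}|J|\,G_k\le C\sum_{k\ge0}(1+k)\,\langle m\Pi_k\rangle,\qquad \Pi_k:=\sum_{z\in Z_k,\,|z|\le5}\pi_{B(z,r_k)}^\theta\one_{B(z,r_k)} .
$$
The second inequality is Lemma \ref{lem_good}.

The function $\Pi_k$ is supported in $\bar B_6$, and $1/\theta>p/(p-1)$. So by \eqref{RH}, the bounded overlap and \eqref{log},
$$
\langle m\Pi_k\rangle\le C\|\Pi_k\|_{1/\theta}\le C\Bigl(\sum_z\pi_{B(z,r_k)}\,r_k^d\Bigr)^\theta\le C\Bigl(r_k^2\int_{B_7}h^2\Bigr)^\theta\le C\,2^{-2k\theta}.
$$
The series converges, and $|I|\le C$.

\smallskip

\textit{Step 2.} For a general $O$ take a Whitney covering by balls $B^i\subset O$ with bounded overlap, whose radii $\rho_i$ are comparable to their distance from $\R^d\setminus O$. Let $\psi_i$ be a subordinate partition of unity with $|\nabla\psi_i|\le C/\rho_i$. On $B^i$ we have $|v|\le C\rho_i$, so $|\nabla(\psi_iv)|\le C$. By dominated convergence and Step 1,
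$$
|\mathcal B(u,v)|\le\sum_i|\mathcal B(u,\psi_iv)|\le C\sum_im(B^i)\le Cm(O).\qedhere
$$
\end{proof}

\subsection{Proof of the sector condition}

First let $u,v$ be Lipschitz functions that vanish outside a small ball $B$. Put
$$
\Theta=M(|\nabla u|+|\nabla v|),\qquad O_j=\{x\in B:\Theta(x)>2^j\},\qquad j\in\mathbb Z .
$$
The sets $O_j$ are open. We use the standard inequalities
\begin{align*}
|u(x)-u(y)|&\le C|x-y|\,(\Theta(x)+\Theta(y)),\\
|u(x)|&\le C\,{\rm dist}(x,\R^d\setminus B)\,\Theta(x).
\end{align*}
Both follow from the Poincar\'e inequality. For the second one, note that $u$ vanishes on a fixed portion of the ball centered at $x$ of radius $2\,{\rm dist}(x,\R^d\setminus B)$. The same inequalities hold for $v$. So the restrictions of $u$ and $v$ to $\R^d\setminus O_j$ have Lipschitz constants at most $C2^j$. Let $u^j$ and $v^j$ be their extensions to $\R^d$ with the same Lipschitz constants.

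For large $j$ the set $O_j$ is empty, so $u^j=u$ and $v^j=v$. All $u^j$, $v^j$ vanish outside $B$, so $\mathcal B(u^j,v^j)\to0$ as $j\to-\infty$. Hence
$$
\mathcal B(u,v)=\sum_{j\in\mathbb Z}\Bigl[\mathcal B(u^j,v^{j+1}-v^j)-\mathcal B(v^{j+1},u^{j+1}-u^j)\Bigr].
$$
The differences $u^{j+1}-u^j$ and $v^{j+1}-v^j$ vanish outside $O_j$. By Lemma \ref{lem_lip} and \eqref{max},
$$
|\mathcal B(u,v)|\le C\sum_j4^jm(O_j)\le C\|\one_B\Theta\|^2_{2,m}\le C\bigl(\|\nabla u\|_{2,m}^2+\|\nabla v\|^2_{2,m}\bigr).
$$
Replacing $(u,v)$ by $(\lambda u,v/\lambda)$ and optimizing in $\lambda$, we get $|\mathcal B(u,v)|\le C\|\nabla u\|_{2,m}\|\nabla v\|_{2,m}$.

If $c_\delta=0$, this is \eqref{sector}. Otherwise, take smooth functions $\eta_i$ supported in small balls such that $\sum\eta_i^2=1$ and $\sum|\nabla\eta_i|^2\le Cc_\delta$. Then
$$
\mathcal B(u,v)=\sum_i\mathcal B(\eta_iu,\eta_iv),\qquad\sum_i\|\nabla(\eta_iu)\|_{2,m}^2\le C\|u\|_*^2,
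$$
and \eqref{sector} follows from the Cauchy--Schwarz inequality. \qed

\section{Proof of Theorem \ref{thm_apr}}\label{sect_apr}

By \eqref{sector}, inequality \eqref{cut} holds for the pair $(F,m)$ with a generic $K$.

\subsection{Harnack inequality}

Both equations have the form
\begin{equation}\label{weq}
m\partial_tu=\nabla\cdot ma\cdot\nabla u\mp F\cdot\nabla u .
\end{equation}
We may assume that $\tau=0$, $B=B_1$, $c_\delta\le1$ and $m(B_1)=1$. Adding a constant that will tend to zero, we may also assume that $\inf u>0$. Put $d\nu=m\,dx\,dt$ and, for $0\le\rho\le1$,
$$
U^-_\rho=\bigl]-3-\tfrac\rho2,-2+\tfrac\rho2\bigr[\times B_{1+\rho/2},\qquad U^+_\rho=\bigl]-1-\tfrac\rho2,0\bigr[\times B_{1+\rho/2}.
$$

\textit{Step 1.} Let $p\ne0$ and $g=u^{p/2}$, and let $\eta\ge0$ be a Lipschitz function supported in $B_2$. Multiplying \eqref{weq} by $p\eta^2u^{p-1}$, we get
$$
\frac d{dt}\|\eta g\|^2_{2,m}+4\Bigl(1-\frac1p\Bigr)\langle\eta^2a\nabla g,\nabla g\rangle_m=-4\langle\eta a\nabla g,g\nabla\eta\rangle_m\pm2\langle F\cdot\nabla\eta,\eta g^2\rangle .
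$$
By \eqref{cut}, the modulus of the right-hand side is at most
$$
\varepsilon\|\eta\nabla g\|^2_{2,m}+C_\varepsilon\bigl(\|g\nabla\eta\|_{2,m}^2+\|\eta g\|^2_{2,m}\bigr).
$$
Put $\kappa_1=2-1/\kappa>1$. By \eqref{sob} and H\"older's inequality, functions $w$ that vanish for $x\notin B_2$ satisfy
$$
\int|w|^{2\kappa_1}d\nu\le C\sup_t\|w(t)\|_{2,m}^{2(\kappa_1-1)}\int|\nabla w|^2d\nu .
$$
Assume that $|1-\frac1p|\ge1-\kappa_1^{-1/2}$. Multiply the identity above by a cutoff function of time. This function vanishes at the bottom of the cylinder if $p<0$ or $p>1$, and at the top if $0<p<1$. Integrating in time, we obtain
$$
\int_{U_{\rho'}}u^{p\kappa_1}d\nu\le\Bigl(\frac C{(\rho-\rho')^2}\int_{U_\rho}u^pd\nu\Bigr)^{\kappa_1},\qquad\rho'<\rho,
$$
where $U=U^-$ if $p>0$ and $U=U^+$ if $p<0$. The constant does not depend on $p$.

The assumption on $p$ holds for all $p<0$ and for all $p=\kappa_1^{n+1/2}$, $n\in\mathbb Z$. Iterating, and using H\"older's inequality for the remaining positive exponents, we find a generic $N$ such that
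\begin{equation}\label{mean}
\sup_{U^\mp_{\rho'}}u^{\pm p}\le\frac C{(\rho-\rho')^N}\int_{U^\mp_\rho}u^{\pm p}\,d\nu,\qquad0<p\le1 .
\end{equation}

\textit{Step 2.} Put $v=\log u$, $\zeta=\min\{1,(7-4|x|)_+\}$ and $W(t)=\langle m\zeta^4v(t)\rangle/\langle m\zeta^4\rangle$. By \eqref{poinc} and the doubling property, for $\frac32\le\rho\le\frac74$ we have $\|\one_{B_\rho}(v-\bar v)\|_{2,m}\le C\|\one_{B_\rho}\nabla v\|_{2,m}$, where $\bar v=\langle m\one_{B_1}v\rangle$. The function $\zeta^4$ is an average of these indicators $\one_{B_\rho}$. Hence
\begin{equation}\label{wp}
\|\zeta^2(v-W)\|_{2,m}\le\|\zeta^2(v-\bar v)\|_{2,m}\le C\|\zeta^2\nabla v\|_{2,m}.
\end{equation}
By \eqref{weq},
$$
\langle m\zeta^4\rangle\,W'=\langle\zeta^4a\nabla v,\nabla v\rangle_m-4\langle\zeta^3a\nabla v,\nabla\zeta\rangle_m\mp\langle F\cdot\nabla v,\zeta^4\rangle .
$$
Since $\dv F=0$, we have $\langle F\cdot\nabla v,\zeta^4\rangle=-4\mathcal B(\zeta,\zeta^3(v-W))$. By \eqref{sector} and \eqref{wp}, its modulus is at most $C\|\zeta^2\nabla v\|_{2,m}$. Using \eqref{wp} once more, we arrive at
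$$
W'\ge c\,\|\one_{B_{3/2}}(v-W)\|_{2,m}^2-C_0
$$
with a generic $C_0$.

Let $t_0=-\frac32$ and $W_0=W(t_0)$. The function $V(t)=W(t)-W_0+C_0(t-t_0)$ is nondecreasing, and $V(t_0)=0$. Let $\lambda\ge4C_0$. If $t_0<t<0$, then $W-v\ge V+\lambda/2$ on the set $\{v(t)<W_0-\lambda\}$. So the $m$-measure of the part of this set in $B_{3/2}$ is at most $CV'(V+\lambda/2)^{-2}$. If $-\frac72<t<t_0$, the same argument bounds the measure of $B_{3/2}\cap\{v(t)>W_0+\lambda\}$ by $CV'(\lambda/2-V)^{-2}$. Integration in $t$ gives
\begin{equation}\label{weak}
\nu\bigl(U_1^+\cap\{v<W_0-\lambda\}\bigr)+\nu\bigl(U_1^-\cap\{v>W_0+\lambda\}\bigr)\le C/\lambda .
\end{equation}
For $0<\lambda<4C_0$ this inequality is trivial.

\smallskip

\textit{Step 3.} By \eqref{mean} and \eqref{weak}, Lemma \ref{lem_BG} applies to $ue^{-W_0}$ on $U^-$ and to $e^{W_0}/u$ on $U^+$. Thus
$$
\sup_{U_0^-}u\le Ce^{W_0}\le C^2\inf_{U_0^+}u,
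$$
which is \eqref{PHI}. Estimate \eqref{holder} follows by the usual iteration of the oscillation \cite{M1}, because constants solve \eqref{weq}.

\smallskip

Let $u\ge0$ solve \eqref{weq} in $]0,\infty[\times\R^d$. Apply \eqref{PHI} $n$ times along the segment from $(t,x)$ to $(2t,y)$, with $r^2=t/(2n)$ and $n$ the integer part of $3+8|x-y|^2/t$. This gives
\begin{equation}\label{chain}
u(t,x)\le e^{C(1+|x-y|^2/t)}\,u(2t,y),\qquad c_\delta t\le4 .
\end{equation}

\subsection{Upper bound}

Let $\psi(x)=\alpha\cdot x$ with $\alpha\in\R^d$, and put $\omega=|\alpha|^2+c_\delta$. By \eqref{ground}, for $u,v\in C_c^\infty$,
$$
\langle e^\psi\Lambda e^{-\psi}u,v\rangle_m=\langle a(\nabla u-\alpha u),\nabla v+\alpha v\rangle_m+\mathcal B(u,v)-\langle F\cdot\alpha,uv\rangle .
$$
Inequality \eqref{cut} with $\eta=e^\psi$ and $g=e^{-\psi}u$ gives
$$
|\langle F\cdot\alpha,u^2\rangle|\le\varepsilon\|u\|_*^2+C\varepsilon^{-1}|\alpha|^2\|u\|_{2,m}^2 .
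$$
We combine this inequality, its polarization and \eqref{sector}. It follows that the form of $e^\psi\Lambda e^{-\psi}+C\omega$ is bounded and coercive, with generic constants, in the norm $(\|\nabla u\|_{2,m}^2+\omega\|u\|^2_{2,m})^{1/2}$. Since $\nabla\log m\in C_b^\infty$, the space $C_c^\infty$ is a core of this operator in $L^2(m\,dx)$. So it generates a holomorphic semigroup of contractions in a generic sector, and
\begin{equation}\label{davies}
\|e^\psi e^{-t\Lambda}e^{-\psi}g\|_{2,m}+t\|e^\psi\Lambda e^{-t\Lambda}e^{-\psi}g\|_{2,m}\le Ce^{C\omega t}\|g\|_{2,m}.
\end{equation}

Put $\Gamma(t,x,y)=e^{-t\Lambda}(x,y)/m(y)$. This function solves the first equation of Theorem \ref{thm_apr}(\textit{i}) in $(t,x)$ and the second one in $(t,y)$. Let $c_\delta t\le1$, and write $B^x=B(x,\sqrt t)$. By \eqref{chain}, $\Gamma(t,x,y)\le C\Gamma(4t,x',y')$ for $x'\in B^x$ and $y'\in B^y$. Averaging over $x'$, $y'$ and using \eqref{davies}, we get
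$$
\Gamma(t,x,y)\le C\,\frac{\langle\one_{B^x},e^{-4t\Lambda}\one_{B^y}\rangle_m}{m(B^x)m(B^y)}\le\frac{C\,e^{C|\alpha|^2t+\alpha\cdot(y-x)}}{\sqrt{m(B^x)m(B^y)}} .
$$
Choose $\alpha=(x-y)/(2Ct)$ and apply \eqref{vol}. This proves the upper bound in \eqref{HK}. Together with \eqref{vol}, it implies
\begin{equation}\label{moment}
\langle e^{-t\Lambda}(x,\cdot)\,|x-\cdot|\rangle\le C\sqrt t,\qquad c_\delta t\le1 .
\end{equation}

\subsection{Lower bound}

By \eqref{moment} and $e^{-t\Lambda}1=1$, there is a generic $R$ such that the ball $B(x,R\sqrt t)$ carries at least half of the mass of $e^{-t\Lambda/2}(x,\cdot)$. By \eqref{vol}, this ball contains a point $y'$ with $\Gamma(t/2,x,y')\ge c/m(B^x)$. Now apply \eqref{chain} to $\Gamma(\cdot,x,\cdot)$:
$$
\Gamma(t,x,y)\ge e^{-C(1+|y-y'|^2/t)}\,\Gamma(t/2,x,y').
$$
Since $|y-y'|\le|x-y|+R\sqrt t$, this is the lower bound in \eqref{HK}.

\subsection{Time derivative}

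By the semigroup property,
$$
\partial_t\Gamma(t,x,y)=-\bigl\langle\Gamma(\tfrac t3,x,\cdot),\Lambda e^{-\frac t3\Lambda}\Gamma(\tfrac t3,\cdot,y)\bigr\rangle_m .
$$
The upper bound and \eqref{vol} give
\begin{align*}
\|e^{-\psi}\Gamma(\tfrac t3,x,\cdot)\|_{2,m}&\le Ce^{-\psi(x)+C|\alpha|^2t}\,m(B^x)^{-1/2},\\
\|e^{\psi}\Gamma(\tfrac t3,\cdot,y)\|_{2,m}&\le Ce^{\psi(y)+C|\alpha|^2t}\,m(B^y)^{-1/2}.
\end{align*}
Apply \eqref{davies} and choose $\alpha$ as before. This proves (\textit{iii}) and completes the proof of Theorem \ref{thm_apr}. \qed

\section{Proof of Theorem \ref{thm_apost}}

\textbf{1.~}Let $E_n$ be the convolution with a nonnegative smooth mollifier supported in $B_{1/n}$. Let $Q^{(n)}$ be obtained by truncating the entries of $Q$ at the levels $\pm n$. Put
$$
a_n=E_na,\qquad Q_n=E_nQ^{(n)},\qquad b_n=E_n(\one_{\{|b|\le n\}}b).
$$
These converge to $a$, $Q$, $b$ in $L^2_\loc$, and $\|Q_n\|_\BMO\le C_d\|Q\|_\BMO$. The function $(a,b)\mapsto b\cdot a^{-1}\cdot b$ is jointly convex, so $b_n\cdot a_n^{-1}\cdot b_n\le E_n(b\cdot a^{-1}\cdot b)$. Averaging \eqref{fb} over the translates of $(a,b)$, we obtain \eqref{fb} for $(a_n,b_n)$. So this is a regular approximation.

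\medskip

\textbf{2.~}Now take any regular approximation. Normalize the densities $m_n$ to have mass one in a fixed small ball. By \eqref{A2}, \eqref{log} and \eqref{vol}, the functions $m_n^{\pm1}$ are bounded in $L^p_\loc$ for some $p>1$, and $\log m_n$ is bounded in $W^{1,2}_\loc$. So, along a subsequence, $m_n^{\pm1}\to m^{\pm1}$ a.e.\,and in $L^1_\loc$. The limit satisfies $\log m\in W^{1,2}_\loc$, and \eqref{A2} holds by Fatou's lemma.

The kernels $\Gamma_n$ are locally uniformly bounded on $]0,\infty[\times\R^{2d}$, by \eqref{HK} and the maximum principle. By \eqref{holder} they are locally uniformly H\"older continuous. So along a further subsequence $\Gamma_n\to\Gamma$ locally uniformly. Put $e^{-t\Lambda}(x,y)=\Gamma(t,x,y)m(y)$.

By \eqref{moment} and the semigroup property, the tails of $e^{-t\Lambda_n}(x,\cdot)$ are uniformly small. Hence $e^{-t\Lambda_n}(x,\cdot)\to e^{-t\Lambda}(x,\cdot)$ in $L^1$, locally uniformly in $(t,x)$. This gives the asserted convergence, the semigroup property and $e^{-t\Lambda}1=1$. The estimates \eqref{PHI}--\eqref{HK} and \eqref{moment} pass to the limit.

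The identity $\langle m_n\Gamma_n(t,\cdot,y)\rangle=1$ holds because $\hat\Lambda_n$ has bounded coefficients and annihilates constants. It passes to the limit by \eqref{HK} and \eqref{vol}, so $m\,dx$ is invariant. The Feller property follows from \eqref{holder} and \eqref{moment}. This proves (\textit{ii}), (\textit{iii}) and the first part of (\textit{i}).

Let $f\in C_c^\infty$ and $u_n=(\lambda+\Lambda_n)^{-1}f$, so that $|u_n|\le\|f\|_\infty/\lambda$. Testing the equation with $\eta^2u_n$, $\eta\in C_c^\infty$, we get
$$
\|\eta\nabla u_n\|_2^2\le C_{\lambda,f}\bigl(\|(1+|Q_n|)\nabla\eta\|_2^2+\|(1+|b_n|)\eta\|_2^2\bigr).
$$
So $u_n$ converges weakly in $W^{1,2}_\loc$ to $\int_0^\infty e^{-\lambda t}e^{-t\Lambda}f\,dt$. The coefficients converge strongly in $L^2_\loc$, hence the limit is a weak solution. This completes the proof of (\textit{i}).

\medskip

\textbf{3.~}The condition on $r$ in (\textit{iv}) means that $r/(r-1)<p_\delta$. Cover $\R^d$ by the balls $B^z=B(z,\sqrt t)$, $z\in d^{-1}\sqrt t\,\mathbb Z^d$. By \eqref{RH}, $\langle m\one_{B^z}|f|\rangle\le C_r\,m(B^z)(|f|^r)_{B^z}^{1/r}$. Therefore \eqref{HK} and \eqref{vol} give
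$$
|e^{-t\Lambda}f(x)|\le C_r\sum_ze^{-\frac{|x-z|^2}{Ct}}(|f|^r)^{1/r}_{B^z}.
$$
Assertion (\textit{iv}) follows by Jensen's inequality.

\medskip

\textbf{4.~}For (\textit{v}) it suffices to show that a bounded weak solution $w$ of $(\lambda+\Lambda)w=0$ vanishes if $\lambda$ is large. This is the $L^p$ argument of \cite{KS}. Since $\delta<4$, there is $p>2$ with $2(p-1)/p>\sqrt\delta$. Put $g=|w|^{p/2}$, and let $\eta\ge0$ be a Lipschitz function with compact support. Test the equation with $\eta^2|w_j|^{p-2}w_j$, where $w_j=E_jw$. By \eqref{clms}, the contribution of $Q\nabla(w-w_j)$ tends to zero. In the limit we obtain
$$
\lambda\|\eta g\|_2^2+\frac{4(p-1)}{p^2}\langle\eta^2a\nabla g,\nabla g\rangle+\frac4p\langle(a+Q)\nabla g,\eta g\nabla\eta\rangle+\frac2p\langle b\cdot\nabla g,\eta^2g\rangle=0 .
$$
By \eqref{clms} and Lemma \ref{lem_cut}, applied to smooth approximations of $Q$ and $g$,
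$$
|\langle Q\nabla g,\eta g\nabla\eta\rangle|\le\varepsilon\|\nabla(\eta g)\|_2^2+C_\varepsilon\|g\nabla\eta\|_2^2 .
$$
Using \eqref{fb} and the choice of $p$, we conclude that $\lambda\|\eta g\|_2^2\le C(\|g\nabla\eta\|_2^2+c_\delta\|\eta g\|_2^2)$. Since $g$ is bounded, this extends to $\eta=e^{-|x|}$. So $g=0$ if $\lambda>C(1+c_\delta)$. \qed

\section{Proof of Theorem \ref{thm_sharp}}

\textbf{1.~}Let $d=3$. Put $\rho(r)=(r^2+\varepsilon^2)^{1/2}$ and $b(x)=3x/\rho(|x|)^2$. Then $|b|\le3/|x|$, so by Hardy's inequality \eqref{fb} holds with $\delta=36$ and $c_\delta=0$. Define $\phi$ by
$$
\phi(0)=0,\qquad\phi'(r)=\frac{\rho(r)^3}{r^2}\int_0^r\frac{\tau^2\,d\tau}{\rho(\tau)^3}.
$$
Then $\Lambda\phi(|x|)=-1$. So $u=t+\phi(|x|)$ is a nonnegative solution of \eqref{eq} for $t\ge0$. We have $u(4,0)=4$, whereas $\phi(\frac12)\to\infty$ as $\varepsilon\downarrow0$. This proves (\textit{i}) for $d=3$. Since $u$ grows polynomially, we also have
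\begin{equation}\label{ex1}
\langle e^{-\Lambda}(0,\cdot),\phi\rangle=u(1,0)=1 .
\end{equation}

\textbf{2.~}Let $d\ge4$ and $k=d-1$. Write $x=(y,z)\in\R^k\times\R$. Fix $0<\mu<k-1$, and put
$$
\varkappa=\sqrt{(k-1)^2-\mu^2},\qquad b(x)=\Bigl(\frac{\mu y}{\rho(|y|)^2},\frac\varkappa{\rho(|y|)}\Bigr).
$$
Then $|b|\le(k-1)/|y|$. By Hardy's inequality in $\R^k$, \eqref{fb} holds with $\delta=4(\frac{k-1}{k-2})^2=\delta_d$ and $c_\delta=0$. Define $\phi$ by
$$
\phi(0)=0,\qquad\phi'(r)=\varkappa\,\frac{\rho(r)^\mu}{r^{k-1}}\int_0^r\frac{\tau^{k-1}\,d\tau}{\rho(\tau)^{\mu+1}} .
$$
On functions of $|y|$ the operator $\Lambda$ acts as $-r^{1-k}\rho^\mu\frac d{dr}r^{k-1}\rho^{-\mu}\frac d{dr}$. So $\Lambda\phi(|y|)=-\varkappa/\rho=-\Lambda z$. Thus $u=2+z+\phi(|y|)$ is a stationary solution of \eqref{eq}. It is nonnegative in $B_2$, and $u(0)=2$. For every $r>0$,
$$
\lim_{\varepsilon\downarrow0}\phi'(r)=\frac\varkappa{k-1-\mu}=\sqrt{\frac{k-1+\mu}{k-1-\mu}} .
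$$
So we can choose $\mu_n\uparrow k-1$ and $\varepsilon_n\downarrow0$ such that $\phi(\frac12)\to\infty$. This proves (\textit{i}) for $d\ge4$. Since $u$ grows at most linearly, $e^{-\Lambda}u=u$, and so
\begin{equation}\label{ex2}
\langle e^{-\Lambda}(0,\cdot),\phi\rangle=-\langle e^{-\Lambda}(0,\cdot),z\rangle\le\langle e^{-\Lambda}(0,\cdot),|\cdot|\rangle .
\end{equation}

\textbf{3.~}Suppose that \eqref{HK} holds for $0<t\le1$ with some weights $m_n$ and a constant independent of $n$. Since $e^{-t\Lambda}1=1$, the lower bound shows that the $m_n$ are uniformly doubling on balls of radius at most $1$. Hence \eqref{vol} and \eqref{moment} hold uniformly in $n$. By \eqref{ex1} or \eqref{ex2}, the numbers $\langle e^{-\Lambda}(0,\cdot),\phi\rangle$ are bounded.

On the other hand, by the lower bound and the doubling property, the mass of $e^{-\Lambda}(0,\cdot)$ in the ball $B((1,0,\dots,0),\frac12)$ is bounded away from zero. On this ball $\phi\ge\phi(\frac12)\to\infty$. This contradiction proves (\textit{ii}). \qed

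\section{Comments}\label{comments}

\textbf{1.~}The Nash class of \cite{KiS1} consists of the fields for which
$$
n_e(b,T)=\sup_x\int_0^T\sqrt{\Phi(t,x)}\,\frac{dt}t<\infty,\qquad\Phi(t,x):=t\,e^{t\Delta}|b|^2(x),
$$
for some $T>0$. Such fields are form-bounded. Indeed, $\Phi(t,x)\le2^{d/2}\Phi(t',x)$ for $t\le t'\le2t$. So $\sqrt{\Phi(t,x)}\le C_d\,n_e(b,T)$ for $t\le T/2$, and therefore
$$
\sup_x\int_0^{T/2}e^{t\Delta}|b|^2(x)\,dt\le C_d\,n_e(b,T)^2 .
$$
This is the Kato condition on $|b|^2$, and it implies \eqref{fb} with $\delta\le C_d\,\sigma^{-2}n_e(b,T)^2$.

Two questions of \cite[Sect.\,9]{KiS1} are now answered. First, let $b=b_1+b_2$, where $b_2\in\mathbf F_\delta(A)$ with $\delta<4$ and $b_1$ has a sufficiently small Nash norm. Then Theorem \ref{thm_apost}(\textit{iv}), (\textit{v}) gives the $(L^r,L^{r_1})$ estimates and the convergence of the approximating semigroups. Second, our proof of the Harnack inequality makes no use of a lower bound on the heat kernel.

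\medskip

\textbf{2.~}For $\delta<\delta_d$, the question whether the usual Gaussian bounds hold is a question about $m$ alone. By \eqref{HK} and \eqref{vol}, the upper Gaussian bound holds for $c_\delta t\le1$ if and only if $m\le{\rm const}\cdot(m)_B$ a.e.\,on each small ball $B$. The lower bound holds if and only if the reverse inequality is true. The two bounds are thus independent of each other, as was observed in \cite{KiS3}.

\medskip

\textbf{3.~}The two terms in \eqref{dd} enter the proof at different places. The Sobolev inequality in $\R^d$ bounds the mass of $m$ when $\sqrt\delta<\frac{2d}{d-2}$. The Sobolev inequality on spheres bounds its flux when $\sqrt\delta<\frac{2(d-2)}{d-3}$. In the examples of Theorem \ref{thm_sharp} it is, respectively, the mass near a point and the flux along a line that becomes infinite.

\medskip

\textbf{4.~}For $4\le\delta<\delta_d$ every limit of regular approximations has properties (\textit{i})--(\textit{iv}) of Theorem \ref{thm_apost}. We do not know whether this limit is unique. We have also made no attempt to find the best constants in the exponents of \eqref{HK}.

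\end{document}
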